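# A short proof of the classification of homogeneous Clifford structures of high rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moroianu and Pilca proved that a compact homogeneous space with non-zero Euler characteristic and a homogeneous even Clifford structure of rank $r\ge 9$ is one of the four Rosenfeld planes, and that $r\in\{9,10,12,16\}$. We give a short proof. One lemma about five vectors and one reflection argument treat all even ranks together.

## 1. The theorem

Let $M=G/H$ be a connected Riemannian homogeneous space of positive dimension, with $G$ compact, and write $\mathfrak g=\mathfrak h\oplus\mathfrak m$. Let $\mathrm{Cl}^0_r$ be the even Clifford algebra of $\mathbb R^r$, where $e_i^2=-1$. The group $\mathrm{PSO}(r)=\mathrm{SO}(r)/(\mathrm{SO}(r)\cap\{\pm1\})$ acts on it. We identify $\mathfrak{so}(r)$ with the span of the $e_ie_j$, $i<j$.

A *homogeneous even Clifford structure of rank $r$* consists of a homomorphism $\rho:H\to\mathrm{PSO}(r)$ and an $H$-equivariant unital algebra representation $\varphi:\mathrm{Cl}^0_r\to\mathrm{End}(\mathfrak m)$ in which $\mathfrak{so}(r)$ acts skew-symmetrically. This includes the definition in [MP], where $\rho$ takes values in $\mathrm{SO}(r)$. We allow projective $\rho$, as in [MS1], because the examples of even rank require it (see the final remark).

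**Theorem** ([MP, Theorems 4.1 and 4.2]). *Suppose that $\chi(M)\neq0$ and that $M$ carries a homogeneous even Clifford structure of rank $r\ge9$. Then $r$ is $9$, $10$, $12$ or $16$, and $M$ is respectively*
$$
\mathrm F_4/\mathrm{Spin}(9),\quad 
\mathrm E_6/(\mathrm{Spin}(10)\cdot \mathrm U(1)),\quad 
\mathrm E_7/(\mathrm{Spin}(12)\cdot \mathrm{SU}(2)),\quad 
\mathrm E_8/(\mathrm{Spin}(16)/\mathbb Z_2).
$$
*Each of these spaces carries such a structure.*

Thus the maximal rank is $9$ for odd $r$, $10$ for $r\equiv2\pmod 4$, $12$ for $r\equiv4\pmod 8$, and $16$ for $r\equiv0\pmod 8$. Exactly one space attains each bound.

### Previous work and what is new

Moroianu and Semmelmann classified parallel even Clifford structures [MS1] and studied equal rank spaces whose isotropy representation is a spin representation [MS2]. Homogeneous structures of rank 3 with $\chi\ne0$ are treated in [MPS].

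The only earlier proof of the Theorem that I know is the one in [MP]. It develops a theory of admissible subsystems of roots and enumerates their possible Gram matrices. It then analyses the ranks $9,10,12,14,16$ separately, using a splitting of $\mathfrak h$ into three ideals.

From [MP] I keep the spinorial form of the isotropy weights, the idea of comparing a longest weight with its neighbours, and the use of the short roots of $\mathfrak{so}(9)$. Everything needed about these is proved below. The simplifications are as follows.

- One orthogonality lemma (Section 4) replaces admissible subsystems and all the Gram matrix enumerations.
- One reflection argument (Section 5, Step 3) excludes rank 14 and gives irreducibility of the Clifford module in all remaining even ranks at once. A related "mixed root" argument appears in one subcase of rank 10 in [MP].
- A dimension count then determines $H$, including its connectedness.

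### Standard facts used

**(A)** $\chi(G/H)\ne0$ if and only if $H$ contains a maximal torus of $G$ [HS].

**(B)** Root spaces are one-dimensional, and twice a root is not a root. For roots $\alpha,\beta$, the number $2\langle\alpha,\beta\rangle/|\alpha|^2$ is an integer. It lies in $\{0,\pm1\}$ if $|\beta|\le|\alpha|$ and $\beta\neq\pm\alpha$. If $\langle\alpha,\beta\rangle>0$ and $\alpha\ne\beta$, then $\alpha-\beta$ is a root [B, VI.1.3].

**(C)** For $r=9,10,12,16$, the irreducible real $\mathrm{Cl}^0_r$-modules have dimension $16,32,64,128$ and commutant $\mathbb R,\mathbb C,\mathbb H,\mathbb R$, respectively [LM, I.4–5].

To recognise the answer, we also use the usual coordinates for the exceptional root systems and the classical description of the four symmetric spaces.

## 2. Blocks of weights

Replace $G$ by its identity component and divide by the kernel of the action. The homomorphism $\rho$ descends, because $\varphi$ is injective on the simple Lie algebra $\mathfrak{so}(r)$. Now $H$ acts faithfully on $\mathfrak m$. By (A), it contains a maximal torus of $G$, so $G$ has trivial centre.

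Let $\mathfrak t$ be the Lie algebra of this torus, and give $\mathfrak t^*$ the inner product coming from the Killing form. The root system of $G$ splits as
$$R=R_H\sqcup W,$$
where $R_H$ is the root system of $H$ and $W$ is the set of weights of $\mathfrak m_{\mathbb C}$. An element $X\in\mathfrak t$ acts on $\mathfrak g_\alpha$ by $i\alpha(X)$. We omit $\varphi$ from the notation where possible.

Put $q=\lfloor r/2\rfloor$ and $I=\{1,\dots,q\}$. In a suitable orthonormal basis of $\mathbb R^r$,
$$\rho_*(X)=\tfrac12\sum_{j\in I}\theta_j(X)J_j\quad (X\in\mathfrak t),\qquad J_j=e_{2j-1}e_{2j},\quad \theta_j\in\mathfrak t^*.$$
By equivariance, the operator $A(X)=\mathrm{ad}X-\rho_*(X)$ on $\mathfrak m$ commutes with $\mathrm{Cl}_r^0$ for every $X\in\mathfrak h$.

The $J_j$ therefore commute with $\mathrm{ad}\,\mathfrak t$, and they have square $-1$. So on each line $\mathfrak g_\alpha$, $\alpha\in W$, we have $J_j=i\varepsilon_j$ and $A(X)=ia(X)$, where $\varepsilon_j=\pm1$ and $a\in\mathfrak t^*$. Hence
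$$\alpha=a+\tfrac12\sum_{j\in I}\varepsilon_j\theta_j .$$
Call $a$ the *centre* of $\alpha$ and the $\varepsilon_j$ its *signs*. They are determined by $\alpha$, whether or not the $\theta_j$ are independent. By complex conjugation, $-\alpha$ has centre $-a$ and signs $-\varepsilon_j$.

Call $S\subseteq I$ *allowed* if $r$ is odd or $|S|$ is even. For allowed $S$, let $c_S\in\mathrm{Cl}^0_r$ be $\prod_{j\in S}e_{2j}$, multiplied by $e_r$ if $|S|$ is odd. This invertible element anticommutes with $J_j$ for $j\in S$. It commutes with the other $J_j$ and with $A(X)$. Consequently:

> Keeping the centre of an element of $W$ and reversing its signs on an allowed set gives an element of $W$. Different sets give different elements.

The orbits of these sign changes are called *blocks*. They partition $W$, and the negative of a block is a block.

**Normalisation.** Given a block $Q$ with centre $a$, choose a longest $\alpha\in Q$ and scale the inner product so that $|\alpha|^2=2$. Replace some $e_{2j}$ by $-e_{2j}$ so that all signs of $\alpha$ are $+1$. Write
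$$\theta_S=\sum_{j\in S}\theta_j,\qquad x_j=\langle\alpha,\theta_j\rangle,\qquad x_S=\sum_{j\in S}x_j .$$
Then $Q=\{\alpha-\theta_S: S\text{ allowed}\}$ and $2a=2\alpha-\theta_I$.

We have $\langle\alpha,\alpha-\theta_S\rangle=2-x_S$. Comparing signs and centres shows that $\alpha-\theta_S=-\alpha$ only if $S=I$ and $a=0$. So (B) gives, for every non-empty allowed $S$,
$$
x_S\in\{1,2,3\},\qquad\text{or else}\quad x_S=4,\ S=I,\ a=0. \tag{1}
$$

**An upper bound for $H$.** Suppose that $r\in\{9,10,12,16\}$ and that $\mathfrak m$ is an irreducible $\mathrm{Cl}^0_r$-module. By (C), the group $C$ of isometries of $\mathfrak m$ commuting with $\mathrm{Cl}^0_r$ is respectively $\{\pm1\}$, $\mathrm U(1)$, $\mathrm{Sp}(1)$ or $\{\pm1\}$. If $h\in H$ and $s\in\mathrm{Spin}(r)$ lifts $\rho(h)$, then $\varphi(s)^{-1}h\in C$. Thus
$$
H\subseteq K:=\varphi(\mathrm{Spin}(r))\cdot C,\qquad \dim K=36,\ 46,\ 69,\ 120. \tag{2}
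$$
The group $K$ is connected, since $-1\in\varphi(\mathrm{Spin}(r))$.

## 3. Odd rank

Here $q\ge4$ and every $S$ is allowed. For any block, (1) gives $x_j\ge1$ and $x_I\le4$. Hence $q=4$, all $x_j=1$, and $a=0$. So $r=9$ and every block has centre $0$. Therefore
$$W=\{\tfrac12(\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4)\},\qquad\dim\mathfrak m=16 .$$
By (C), the module $\mathfrak m$ is irreducible. Each $A(X)$ is then a skew-symmetric real scalar, hence zero. Thus $\rho_*$ embeds $\mathfrak h$ in $\mathfrak{so}(9)$.

Since $\langle\alpha,\alpha-\theta_j\rangle=1$, each $\theta_j$ is a root. It is not in $W$, since reversing its $j$-th sign would give $0$ or $2\theta_j$. So $\pm\theta_j\in R_H$. These eight roots are distinct, because the $\alpha-\theta_j$ are distinct and all $x_j=1$.

The $\pm\theta_j$ are the weights of $\mathfrak t$ on the complex span of $e_1e_9,\dots,e_8e_9$. The remaining weights on $\mathfrak{so}(9)_{\mathbb C}$ are $0$ and $\pm\theta_i\pm\theta_j$. These have even inner product with $\alpha$, so they differ from all $\pm\theta_k$. Hence $\mathfrak h$ contains $e_1e_9,\dots,e_8e_9$, which generate $\mathfrak{so}(9)$.

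By (2), $H=K$. In particular $H$ is connected, the $\theta_j$ form a basis of $\mathfrak t^*$, and
$$
R_H=\{\pm\theta_j,\ \pm\theta_i\pm\theta_j\ (i<j)\},\qquad W=\Big\{\tfrac12\sum\pm\theta_j\Big\}. \tag{3}
$$

## 4. A lemma on five vectors

**Lemma.** *Let $|\alpha|^2=2$ and $\langle\alpha,\theta_j\rangle=\frac12$ for $j=1,\dots,5$. Suppose that the sixteen vectors $\alpha-\theta_S$, with $S\subseteq\{1,\dots,5\}$ of even size, are distinct roots no longer than $\alpha$. Then $\theta_1,\dots,\theta_5$ are orthonormal.*

*Proof.* Identify the edge $ij$ of the complete graph on $\{1,\dots,5\}$ with the vector $\theta_i+\theta_j$. Each edge $u$ satisfies $\langle\alpha,\alpha-u\rangle=1$, so the ten edges are distinct roots. The number $2/|u|^2=2\langle\alpha,u\rangle/|u|^2$ is an integer. So $u$ is either *long*, with $|u|^2=2$, or *short*, with $|u|^2\le1$.

For disjoint edges $u,v$ we have $|\alpha-u-v|^2=|u+v|^2-2$, and hence
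$$2<|u+v|^2\le4. \tag{4}$$

(a) *A long edge $u$ is orthogonal to every edge $v$ disjoint from it.* Indeed, $|u+v|^2=2+|v|^2+2\langle u,v\rangle$, where $0<|v|^2\le 2$ and $\langle u,v\rangle\in\mathbb Z$. So (4) forces $\langle u,v\rangle=0$.

(b) *There is no 4-cycle of short edges.* The opposite pairs of edges in such a cycle would satisfy $u+v=u'+v'$. Take $u$ longest among the four. By (B),
$$|u|^2+\langle u,v\rangle=\langle u,u'\rangle+\langle u,v'\rangle\le|u|^2 .$$
Thus $\langle u,v\rangle\le0$ and $|u+v|^2\le2$, contrary to (4).

Edges that meet pairwise lie in a star or a triangle, and the complement of either contains a 4-cycle. So by (b) there are two disjoint long edges, say $12$ and $34$. By (a), $|\theta_1+\theta_2+\theta_3+\theta_4|^2=4$.

Split this sum in any way into two disjoint edges $u,v$. They cannot both be short, because two distinct vectors of length at most 1 have a sum of length less than 2. By (a) they are orthogonal, so both are long. Hence all six edges within $\{1,2,3,4\}$ are long.

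The three edges of a triangle $ijk$ span the same space as $\theta_i,\theta_j,\theta_k$. So by (a), a long edge $ij$ is orthogonal to $\theta_k$ for every $k\neq i,j$. Applying the same observation to the triangles in $\{1,2,3,4\}\setminus\{k\}$ shows that all five $\theta_k$ are pairwise orthogonal.

The six long edges now give $|\theta_j|=1$ for $j\le4$. Finally $\theta_5\ne0$, so $|\theta_1+\theta_5|^2>1$. The edge $15$ is therefore long, and $|\theta_5|=1$. ∎

## 5. Even rank

Let $r=2q$ with $q\ge5$. Take any block $Q$, normalised as in Section 2.

**Step 1. All $x_j$ equal $\frac12$, except that for $q=5$ one of them may equal $\frac32$.**

First, $a\neq0$ if $q=6$. Otherwise $c_I$ would map a non-zero $v\in\mathfrak g_\alpha$ to some $\lambda\bar v\in\mathfrak g_{-\alpha}$. Since $c_I$ is real, this gives $c_I^2v=|\lambda|^2v$, whereas $c_I^2=-1$.

Let $q\ge6$. Every pair $\{i,j\}$ is one of three disjoint pairs. By (1), each of the three sums is at least 1 and their total is at most 3. So $x_i+x_j=1$ for all $i\ne j$, and all $x_j=\frac12$.

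Let $q=5$, and order the indices so that $x_1\le\dots\le x_5$. By (1), $(x_2+x_3)+(x_4+x_5)\le3$, so $x_2+x_3=1$. Since $x_1+x_2\ge1$, we get $x_1=x_2=x_3=\frac12$. Then $x_4,x_5\in\frac12+\mathbb Z_{\ge0}$ have sum at most 2. Thus $x_4=\frac12$ and $x_5\in\{\frac12,\frac32\}$. We call $x_5=\frac32$ the *exceptional case*.

**Step 2. The $\theta_j$ are non-zero, pairwise orthogonal, and orthogonal to $a$.**

They are non-zero by Step 1. If all $x_j=\frac12$, the Lemma applies to any five indices, so the $\theta_j$ are orthonormal. From $a=\alpha-\frac12\theta_I$ we obtain
$$\langle a,\theta_j\rangle=0,\qquad |a|^2=2-\frac q4. \tag{5}$$

In the exceptional case $\langle\alpha,2a\rangle=4-x_I=\frac12$. So $a\neq0$, and $Q$ and $-Q$ are disjoint. For $S\subset\{1,2,3,4\}$ of odd size,
$$\alpha-\theta_S-2a=-(\alpha-\theta_{I\setminus S})\in-Q.$$
The Lemma therefore applies to $\theta_1,\dots,\theta_4,2a$ and shows that they are orthonormal. The vector $\theta_5=2\alpha-2a-\theta_1-\dots-\theta_4$ has inner product $1-1=0$ with each of them.

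**Step 3. Let $\Theta$ be the span of the $\theta_j$. A root $\gamma$ which is a sum or difference of two elements of $W$ belongs to $R_H$, and lies in $\Theta$ or in $\Theta^\perp$.**

Step 2 holds for every block, and its statement does not depend on the normalisation. So the projection to $\Theta$ of any element of $W$ has coordinates $\pm\frac12$ in the basis $(\theta_j)$. The projection of $\gamma$ has integer coordinates. Hence $\gamma\notin W$, that is, $\gamma\in R_H$.

The reflection in $\gamma$ therefore permutes the weights $\pm\theta_j$ of the representation $\rho_*$ of $\mathfrak h$ on $\mathbb C^r$. So it preserves $\Theta$. A reflection preserves a subspace only if its root lies in that subspace or is orthogonal to it.

**Step 4. The exceptional case does not occur, and $q\in\{5,6,8\}$.**

In the exceptional case, and also when $q=7$, the allowed set $S=\{2,\dots,q\}$ has $x_S=3$. Then $\langle\alpha,\alpha-\theta_S\rangle=-1$, so
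$$\alpha+(\alpha-\theta_S)=2a+\theta_1$$
is a root. In both cases $\langle\alpha,2a\rangle=\frac12$, so $a\ne0$. This contradicts Step 3. Hence (5) holds, and it gives $q\le8$.

**Step 5. $W=Q\cup-Q$.**

Let $Q'$ be any block, with centre $b\in\Theta^\perp$. Its elements are $\beta_S=b+\frac12\theta_I-\theta_S$, where $S$ runs over all subsets whose size has one fixed parity. We have
$$\langle\alpha,\beta_S\rangle=\langle\alpha,b\rangle+\frac q4-\frac{|S|}2 .$$
Two sizes between 1 and 4 are available, so this is non-zero for some $S\neq\emptyset,I$. For that $S$, one of
$$\alpha-\beta_S=(a-b)+\theta_S,\qquad \alpha+\beta_S=(a+b)+\theta_{I\setminus S}$$
is a root. By Step 3, $b=\pm a$.

Replacing $Q'$ by $-Q'$ if necessary, assume $b=a$. Then $\langle\alpha,\beta_S\rangle=2-|S|/2$, which is an integer by (B). So the parity is even and $Q'=Q$.

**Step 6. $H=K$.**

By (5), $Q=-Q$ exactly when $q=8$. Since $|Q|=2^{q-1}$, Step 5 gives $\dim\mathfrak m=32,64,128$ for $r=10,12,16$. So $\mathfrak m$ is irreducible by (C), and (2) applies.

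Each $\pm\theta_i\pm\theta_j$, $i<j$, is the difference of two elements of $Q$ with inner product 1. For $q=6$, the vector $2a$ is the sum of $\alpha$ and $\alpha-\theta_I$, whose inner product is $-1$. By (B) and Step 3, all these vectors and their negatives lie in $R_H$. Also, $\mathfrak t^*$ contains the orthogonal vectors $\theta_1,\dots,\theta_q,a$. This gives:

| $r$ | $\lvert a\rvert^2$ | lower bound for $\lvert R_H\rvert$ | lower bound for $\dim\mathfrak t$ | $\dim K$ |
|---|---|---|---|---|
| 10 | $3/4$ | 40 | 6 | 46 |
| 12 | $1/2$ | 62 | 7 | 69 |
| 16 | $0$ | 112 | 8 | 120 |

In each row $\dim H=|R_H|+\dim\mathfrak t\ge\dim K$. Hence $H=K$ is connected and the bounds are equalities. Thus
$$
\begin{aligned}
R_H&=\{\pm\theta_i\pm\theta_j: i<j\},\ \text{ together with }\pm2a\text{ if }q=6,\\
W&=\Big\{\pm\Big(a+\tfrac12\sum\varepsilon_j\theta_j\Big):\ \prod\varepsilon_j=1\Big\}.
\end{aligned}\tag{6}
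$$

## 6. End of the proof

The set $R=R_H\sqcup W$ in (3) is the root system $\mathrm F_4$ in its standard coordinates. In (6) it is $\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$ for $q=5,6,8$, again in standard coordinates up to the sign of one $\theta_j$ [B, Plates V–VIII]. The subsystems $R_H$ are the standard $\mathrm B_4$, $\mathrm D_5$, $\mathrm D_6+\mathrm A_1$ and $\mathrm D_8$.

A compact connected group with trivial centre is determined by its root system. A connected subgroup containing the maximal torus is determined by its roots. So $M$ is the space stated in the Theorem. Since $H$ acts irreducibly on $\mathfrak m$, the metric is the symmetric one up to scale.

Conversely, in each of the four symmetric spaces $H$ is connected, and $\mathfrak{so}(r)$ is an ideal of $\mathfrak h$. This ideal acts on $\mathfrak m$ by a real spin or half-spin representation, which extends to $\mathrm{Cl}^0_r$ [A; MS1]. The extension is $\varphi$, and the adjoint action of $H$ on the ideal is $\rho:H\to\mathrm{PSO}(r)$. ∎

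**Remark.** Suppose that $\rho$ lifts to $\mathrm{SO}(r)$, for an effective or non-effective presentation $G/H$. Then the $\theta_j$ are weights of a maximal torus of $G$, so the numbers $x_j=2\langle\alpha,\theta_j\rangle/|\alpha|^2$ are integers. By Step 1 this is impossible for even $r\ge10$. The existence statement of [MP] in ranks $10$, $12$ and $16$ must therefore be read with $\rho$ projective, as it is here. The rank bounds and the uniqueness statements hold under either convention.

## References

[A] J. F. Adams, *Lectures on Exceptional Lie Groups*, University of Chicago Press, 1996.

[B] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 4–6*, Springer, 2002.

[HS] H. Hopf and H. Samelson, Ein Satz über die Wirkungsräume geschlossener Liescher Gruppen, *Comment. Math. Helv.* 13 (1941), 240–251.

[LM] H. B. Lawson and M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.

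[MP] A. Moroianu and M. Pilca, Higher rank homogeneous Clifford structures, *J. London Math. Soc.* 87 (2013), 384–400; arXiv:1110.4260.

[MPS] A. Moroianu, M. Pilca and U. Semmelmann, Homogeneous almost quaternion-Hermitian manifolds, arXiv:1211.4383.

[MS1] A. Moroianu and U. Semmelmann, Clifford structures on Riemannian manifolds, *Adv. Math.* 228 (2011), 940–967; arXiv:0912.4207.

[MS2] A. Moroianu and U. Semmelmann, Invariant four-forms and symmetric pairs, *Ann. Global Anal. Geom.* 43 (2013), 107–121; arXiv:1202.3407.
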